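\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
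\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[Direct factors of IYB groups]{Direct factors of involutive Yang--Baxter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Involutive Yang--Baxter (IYB) groups are the multiplicative groups of finite braces. Their class is closed under direct products, and this paper shows that no non-trivial finite abelian factor can be cancelled. For every prime~$p$ and every finite abelian $p$-group $A\neq 1$ we construct a finite $p$-group~$K$ such that, among the groups~$H$ of order at most~$|A|$, only $H\cong A$ makes $K\times H$ an IYB group. In particular $K\times C_p$ can be IYB when $K$ is not, which answers a question of Gong for all primes. The obstruction comes from roots of unity in $p$-adic division algebras.
\end{abstract}

\maketitle

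\section{Introduction}\label{S:Intro}

An \emph{involutive Yang--Baxter group}, or \emph{IYB group}, is a finite group~$G$ for which there exist an abelian group~$M$, a homomorphism $\lambda\colon G\to\Aut(M)$, and a bijection $\pi\colon G\to M$ satisfying
\begin{equation}\label{E:Cocycle}
\pi(gh)=\pi(g)+\lambda_g(\pi(h)),\qquad g,h\in G.
\end{equation}
Identifying $G$ with~$M$ through~$\pi$, one obtains a \emph{brace} in the sense of Rump~\cite{Rump,CJO}, with multiplicative group~$G$ and additive group~$M$. The basic example is the \emph{adjoint group} $G=1+R$ of a finite nilpotent ring~$R$: here $M=R$, the action is by left multiplication, and $\pi(g)=g-1$. The name is due to Ced\'o, Jespers, and del R\'io~\cite{CJR}, who showed that these are exactly the permutation groups of finite non-degenerate involutive set-theoretic solutions to the Yang--Baxter equation. They proposed the description of IYB groups as the first half of the classification of such solutions. The second half, recovering the solutions from a brace, was carried out by Bachiller, Ced\'o, and Jespers~\cite{BCJ}.

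Every IYB group is solvable, by a theorem of Etingof, Schedler, and Soloviev~\cite{ESS}. The converse fails: for large primes~$p$, Bachiller~\cite{Bachiller} found $p$-groups which are not IYB. Much of what is known in the positive direction rests on closure properties. Finite abelian groups are IYB, and the class is stable under direct products, Hall subgroups, and suitable semidirect products~\cite{CJR,Eisele}. For recent work on the problem, see \cite{CO,MBJ,Note}.

It is natural to ask whether the direct product construction can be reversed. Gong~\cite{Gong} recently showed that this is not always so. For $p>24$, the kernel~$B$ of $\SL_2(\Z/p^9)\to\SL_2(\F_p)$ is not IYB, whereas $B\times C_{p^6}$ is. From such products he derived a negative answer to Problem~21.7 of the Kourovka Notebook~\cite{Kourovka}, which asks whether a finite solvable group with IYB Sylow subgroups is IYB. He left open the basic case of the cancellation problem \cite[Section~4]{Gong}: if $K$ is a finite $p$-group and $K\times C_p$ is IYB, must $K$ be IYB?

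We answer this question in the negative for every prime, and show that any finite abelian $p$-group can be prescribed as the missing factor. More precisely, given a finite abelian $p$-group $A\neq1$ and an integer~$N$, we produce a finite $p$-group~$K$ with the following two properties (Theorem~\ref{T:Main}). The group $K\times A$ is the adjoint group of a nilpotent ring. And if $K\times H$ is IYB for a $p$-group~$H$ of order at most~$N$, then $H$ maps onto~$A$. Three consequences follow. First, the number of factors~$C_p$ that a $p$-group needs in order to become IYB can be any positive integer. Second, an IYB $p$-group can be the direct product of two groups neither of which is IYB. Third, Problem~21.7 has counterexamples of order $p^aq$ for all distinct primes $p$ and~$q$.

We begin with a compactness theorem, which turns braces on the finite quotients of a $p$-adic analytic group into a transitive affine action on a $p$-adic lattice (Section~\ref{S:Limit}). As a first illustration, it excludes the deep congruence quotients of semisimple groups. In that situation, as in Gong's, the obstruction is visible in the Lie algebra, and the extra factor supplies a missing dimension. A factor of order~$p$ contributes no dimension, so our examples need an obstruction of an arithmetic kind. We build them from division algebras over cyclotomic extensions of~$\Q_p$ (Section~\ref{S:Groups}). For these groups the lattice is forced to be the radical of a maximal order, and the acting group then has to account for the roots of unity in the center (Sections \ref{S:Actions}--\ref{S:Factors}). The groups~$K$ are the sufficiently deep members of an explicit sequence of quotients; our argument gives no bound on the depth required.

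Linearizing a brace is the method of Bachiller~\cite{Bachiller}, and was developed further by Shalev and Smoktunowicz~\cite{SS}. The idea of splitting the adjoint group of a matrix ring by means of the determinant is taken from Gong~\cite{Gong}. Both \cite{Bachiller} and~\cite{Gong} rely on the Lazard correspondence, and hence on $p$ being large. The passage to the limit used here requires no condition on~$p$. Representations of reductive groups with an open orbit and finite stabilizer were studied by Baues~\cite{Baues} and by Burde and Globke~\cite{BG}. The classification we need is over~$\Q_p$, and we derive it from Tits's theorem on rational representations~\cite{Tits}.

\section{Finite braces vs. $p$-adic affine actions}\label{S:Limit}

An \emph{affine action} of a group~$G$ on an abelian group~$M$ is an action of the form
\[
g\cdot x=\lambda_g(x)+\pi(g),
\]
where $\lambda\colon G\to\Aut(M)$ is a homomorphism and $\pi$ satisfies~\eqref{E:Cocycle}. The orbit of~$0$ is $\pi(G)$. So a finite group is IYB precisely when it has a simply transitive affine action. If $M'\subseteq M$ is a $\lambda$-invariant subgroup, then the action descends to $M/M'$. If moreover $\pi$ is bijective, then $\pi^{-1}(M')$ is a subgroup acting simply transitively on~$M'$. Taking for~$M'$ a primary component of~$M$, one recovers the fact that Sylow subgroups of IYB groups are IYB.

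\begin{notation}\label{N:G}
In this section $G$ is a pro-$p$ group with an open normal uniform subgroup~$U$ of dimension $n\geqslant1$ and index~$p^c$. We put $G_m=G/U^{p^m}$.
\end{notation}

We use the following properties of uniform groups \cite[Chapters 3, 4, and~8]{DDMS}. The subgroup $U^{p^m}$ consists of the $p^m$th powers of elements of~$U$, and has index $p^{nm}$ in~$U$. The group~$G$ is topologically finitely generated, and is a $p$-adic Lie group of dimension~$n$. Its Lie algebra is denoted by~$\g$. Continuous homomorphisms between $p$-adic Lie groups are analytic~\cite[Part~II]{Serre}. Hence a continuous affine action of~$G$ on a finite-dimensional $\Q_p$-vector space~$V$ has a differential, which consists of a representation $d\lambda\colon\g\to\End(V)$ and a Lie algebra $1$-cocycle $d\pi\colon\g\to V$.

To pass to the limit, we need to control the additive groups of the braces on the groups~$G_m$. We start with their rank.

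\begin{lem}\label{L:Rank}
There is an integer $d\geqslant1$ such that every finite abelian $p$-group with a continuous transitive affine action of~$G$ is generated by $d$ elements.
\end{lem}

\begin{proof}
Let $M$ be such a group, and put $\delta=\dim_{\F_p}M/pM$. The image of~$G$ in the affine group of $M/pM$ is a $p$-subgroup of $\GL_{\delta+1}(\F_p)$. It is thus unipotent, and its exponent divides $p^j$ for $j=\lceil\log_p(\delta+1)\rceil$. So $U^{p^j}$ acts trivially on $M/pM$, and transitivity gives
\[
\delta\leqslant c+n\lceil\log_p(\delta+1)\rceil .
\]
This bounds $\delta$ independently of~$M$.
\end{proof}

For braces of rank small compared to~$p$, additive and multiplicative orders agree \cite[Theorem~2.5]{Bachiller}. The next lemma is a substitute valid in any rank.

\begin{lem}\label{L:Order}
Let a finite $p$-group act simply transitively and affinely on an abelian group~$M$ generated by $d$ elements. If $h=g^{p^{2d}}$ for some element~$g$ of the group, then $h$ and $\pi(h)$ have the same order.
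\end{lem}

\begin{proof}
By the Cayley--Hamilton theorem, the finite commutative ring $R=\Z[\lambda_g]\subseteq\End(M)$ is additively generated by $d$ elements. Hence $|R/p^2R|\leqslant p^{2d}$. The order of~$\lambda_g$ in $(R/p^2R)^\times$ is a power of~$p$, and therefore divides~$p^{2d}$. Thus $\lambda_h=1+p^2y$ with $y\in R$. For $q=p^a$, relation~\eqref{E:Cocycle} gives
\[
\pi(h^q)=\sum_{i=0}^{q-1}\lambda_h^i\,\pi(h)=\sum_{i=0}^{q-1}\binom{q}{i+1}p^{2i}y^i\,\pi(h).
\]
The $p$-adic valuation of $\binom{q}{i+1}=\frac{q}{i+1}\binom{q-1}{i}$ is at least $a-i$. So the coefficients with $i\geqslant1$ are divisible by~$pq$, and $\pi(h^q)=(1+pz)\,q\pi(h)$ for some $z\in R$. Since $1+pz$ is invertible and $\pi$ is injective, $h^q=1$ is equivalent to $q\pi(h)=0$.
\end{proof}

\begin{lem}\label{L:Layers}
Let $d$ be as in Lemma~\ref{L:Rank}, and let $G_m$ act simply transitively and affinely on~$M$. If $j\geqslant0$ and $m>(j+2n)d$, then $\dim_{\F_p}p^jM/p^{j+1}M\geqslant n$.
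\end{lem}

\begin{proof}
The image of $U^{p^{2d}}$ in~$G_m$ has $p^{n(m-2d)}$ elements. Each of them is a $p^{2d}$th power, and has order dividing~$p^m$. By Lemma~\ref{L:Order}, multiplication by~$p^m$ kills at least $p^{n(m-2d)}$ elements of~$M$. Its cokernel has the same order as its kernel. So the numbers $f(i)=\dim_{\F_p}p^iM/p^{i+1}M$ satisfy
\[
f(0)+\dots+f(m-1)\geqslant n(m-2d).
\]
They also form a non-increasing sequence bounded by~$d$. If $f(j)\leqslant n-1$, then $n(m-2d)\leqslant jd+(n-1)m$, that is, $m\leqslant(j+2n)d$.
\end{proof}

These estimates are enough for a compactness argument.

\begin{thm}\label{T:Limit}
Suppose that $G_m$ is an IYB group for infinitely many~$m$. Then $G$ has a continuous transitive affine action on $\Lambda=\Z_p^n$. For the induced action on $V=\Q_p^n$, the map $d\pi\colon\g\to V$ is bijective.
\end{thm}

\begin{proof}
Let $I_0$ be the set of those~$m$ for which $G_m$ is IYB. For $m\in I_0$, choose a simply transitive affine action of~$G_m$ on an abelian group~$M_m$. For fixed~$j$, the groups $M_m/p^jM_m$ have order at most $p^{dj}$, by Lemma~\ref{L:Rank}. Being topologically finitely generated, $G$ has only finitely many continuous actions on a given finite set. We can therefore choose infinite sets $I_0\supseteq I_1\supseteq I_2\supseteq\cdots$ and abelian groups~$L_j$ with affine $G$-actions, in such a way that $M_m/p^jM_m$ is equivariantly isomorphic to~$L_j$ for all $m\in I_j$.

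Any index in $I_{j+1}$ provides an equivariant surjective homomorphism $L_{j+1}\to L_j$ with kernel $p^jL_{j+1}$. Let $L$ be the inverse limit. Any $d$ elements of~$L$ whose images generate~$L_1$ also generate every~$L_j$, and hence generate~$L$ as a $\Z_p$-module. The group~$G$ acts continuously and affinely on~$L$. Its orbits are dense and compact, so the action is transitive.

Lemma~\ref{L:Layers}, applied to a large $m\in I_{j+1}$, gives $\dim_{\F_p}p^jL_{j+1}\geqslant n$. This vector space is a quotient of $p^jL/p^{j+1}L$. Taking $j$ large, one sees that the quotient~$\Lambda$ of~$L$ by its torsion submodule is free of rank $n'\geqslant n$. The action descends to~$\Lambda$ and extends to $V=\Q_p\otimes_{\Z_p}\Lambda$.

The orbit map $\pi\colon G\to V$ is analytic and has constant rank. If this rank were less than~$n'$, then the image of the compact group~$G$ would be covered by finitely many submanifolds of smaller dimension, and would have measure zero. But this image is the open set~$\Lambda$. Hence $d\pi$ is surjective. It follows that $n'=n$ and that $d\pi$ is bijective.
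\end{proof}

The simplest application uses the classical fact that semisimple Lie algebras carry no left-symmetric structure; see Helmstetter~\cite{Helmstetter}. We include the short argument.

\begin{pro}\label{PR:Semisimple}
If $\g$ is semisimple, then only finitely many of the groups~$G_m$ are IYB.
\end{pro}

\begin{proof}
Otherwise, take the action from Theorem~\ref{T:Limit}. By Whitehead's lemma, there is a vector $v\in V$ with $d\pi(x)=d\lambda(x)v$ for all $x\in\g$. Choose $e\in\g$ with $d\pi(e)=v$. Then $d\pi([e,x])=(d\lambda(e)-1)\,d\pi(x)$, so that $\tr\ad e=\tr d\lambda(e)-n$. Both traces vanish because $\g=[\g,\g]$, a contradiction.
\end{proof}

\begin{example}
Take $t\geqslant2$ and any prime~$p$. Let $G\subset\SL_t(\Z_p)$ consist of the matrices which are upper unitriangular modulo~$p$, and let $U$ be the congruence subgroup of level~$p^2$. Then $G_m$ is a Sylow $p$-subgroup of $\SL_t(\Z/p^{m+2})$, and is not IYB for large~$m$. The Sylow $p$-subgroups of $\GL_t(\Z/p^{m+2})$, on the other hand, are adjoint groups of nilpotent rings.
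\end{example}

\section{Norm one groups and their finite quotients}\label{S:Groups}

Fix a prime~$p$ and a finite abelian $p$-group
\[
A=C_{q_1}\times\dots\times C_{q_k},\qquad k\geqslant1,\quad q_i=p^{a_i}>1.
\]
Let $\Omega$ be an algebraic closure of~$\Q_p$. Let $F_i\subset\Omega$ be the field generated over~$\Q_p$ by the $q_i$th roots of unity, and let $\pp_i$ be the maximal ideal of its ring of integers. The extension $F_i/\Q_p$ is Galois, of degree $e_i=(p-1)p^{a_i-1}$. Comparing degrees, one sees that $F_i$ has exactly $q_i$ roots of unity of $p$-power order. The structure theorem for principal units then reads
\begin{equation}\label{E:Units}
1+\pp_i\cong\Z_p^{e_i}\times C_{q_i}.
\end{equation}
Denote by~$E$ the largest of the fields~$F_i$; it contains all the others. Put $r=e_1+\dots+e_k$, and choose a prime
\begin{equation}\label{E:Ell}
\ell\geqslant 6r+3.
\end{equation}
Then $\ell$ exceeds $p$, $2k$, and all the degrees $[E:F_i]$.

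We recall some facts on division algebras over $p$-adic fields \cite[\S\S12--14 and~31]{Reiner}. The Hasse invariant identifies the Brauer group with $\Q/\Z$, and the index of a class is the order of its invariant. A finite extension of scalars multiplies the invariant by the degree of the extension, and twisting by a $\Q_p$-automorphism of the center does not change it. Since $[E:F_i]$ is prime to~$\ell$, we can thus choose a central division algebra~$D_i$ of degree~$\ell$ over~$F_i$ such that
\begin{equation}\label{E:Inv}
\operatorname{inv}(D_i\otimes_{F_i,\sigma}E)=i/\ell\qquad\text{for every $\Q_p$-embedding }\sigma\colon F_i\to E.
\end{equation}
The valuation of~$F_i$ extends to~$D_i$. Its valuation ring~$O_i$ has a maximal ideal~$P_i$, the quotient $O_i/P_i$ is a finite field of characteristic~$p$, and $\pp_i\subset P_i^\ell$.

\begin{notation}
Put $n=r\ell^2$, and
\[
D=\prod_i D_i,\qquad P=\prod_i P_i,\qquad \Gamma=1+P,\qquad Y=\prod_i(1+\pp_i).
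\]
Thus $D$ is a $\Q_p$-algebra of dimension~$n$, and $\Gamma$ is a pro-$p$ group with central subgroup~$Y$. Let $S$ be the group of elements of~$\Gamma$ all of whose components have reduced norm~$1$. Its Lie algebra over~$\Q_p$ is $\s=\bigoplus_i\s_i$, where $\s_i\subset D_i$ consists of the elements of reduced trace zero. Using~\eqref{E:Units}, we fix a decomposition $Y=Y_0\times A$ with $Y_0\cong\Z_p^r$.
\end{notation}

\begin{lem}\label{L:Gamma}
The following properties hold.
\begin{enumerate}
\item Every pro-$p$ subgroup of $D^\times$ lies in~$\Gamma$.
\item Every element of finite order in~$\Gamma$ lies in~$Y$.
\item One has $\Gamma=S\times Y$ and $Y\subseteq1+P^2$.
\item If an open additive subgroup $\Lambda\subseteq P$ contains a subring~$R$ (without unit) such that $R+P^2=P$, then $\Lambda=P$.
\end{enumerate}
\end{lem}

\begin{proof}
A compact subgroup of $D_i^\times$ lies in $O_i^\times$, and $1+P_i$ is a normal subgroup of $O_i^\times$ of index prime to~$p$. This gives the first point.

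Let $\xi\in D_i$ have $p$-power order. Since $F_i$ contains the $p$th roots of unity, the degree of the field $F_i(\xi)$ over~$F_i$ is a power of~$p$. This degree also divides~$\ell$. Hence $\xi\in F_i$, and so $\xi\in1+\pp_i$. This gives the second point.

The componentwise reduced norm sends~$\Gamma$ to a pro-$p$ subgroup of $\prod_iF_i^\times$, that is, into~$Y$. On~$Y$ it is the bijection $y\mapsto y^\ell$. Thus $\Gamma=S\times Y$. The inclusion $Y\subseteq1+P^2$ follows from $\pp_i\subset P_i^\ell$.

Finally, $P^j$ is additively generated by products of $j$ elements of~$P$. So $R+P^2=P$ implies $P^j\subseteq R+P^{j+1}$ for all $j\geqslant1$, and then $P=R+P^j$ by induction. It remains to observe that $\Lambda$ contains $P^j$ for large~$j$.
\end{proof}

For $m\geqslant2$, consider the open normal subgroup $\Gamma_m=1+p^mP$ of~$\Gamma$. The exponential is a bijection $p^mP\to\Gamma_m$, so $\Gamma_{m+1}$ is the set of $p$th powers of elements of~$\Gamma_m$. Moreover, $[\Gamma_m,\Gamma_m]\subseteq\Gamma_{m+2}$ and $|\Gamma_m:\Gamma_{m+1}|=p^n$. Hence $\Gamma_m$ is uniform of dimension~$n$, and
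\begin{equation}\label{E:Powers}
\Gamma_m^{p^j}=\Gamma_{m+j}.
\end{equation}
Put $m_0=2+\max_ia_i$. Since $\Gamma/(S\times Y_0)\cong A$ has exponent $p^{m_0-2}$, relation~\eqref{E:Powers} shows that $\Gamma_{m_0}\subseteq S\times Y_0$. We can now introduce our groups.

\begin{defn}\label{D:K}
For $m\geqslant m_0$, we set $K_m=(S\times Y_0)/\Gamma_m$.
\end{defn}

\begin{pro}\label{PR:Ring}
The group $K_m\times A$ is isomorphic to the adjoint group of the finite nilpotent ring $P/p^mP$. In particular, it is an IYB group.
\end{pro}

\begin{proof}
This adjoint group is $\Gamma/\Gamma_m$. One has $\Gamma=(S\times Y_0)\times A$, and $\Gamma_m$ lies in the first factor.
\end{proof}

\section{Affine actions of norm one groups}\label{S:Actions}

We keep the notation of the previous section. Our aim is to show that an affine action of the kind supplied by Theorem~\ref{T:Limit} always resembles the action of~$\Gamma$ on itself. We first determine the underlying representation of~$\s$.

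\begin{pro}\label{PR:Rep}
Let $V$ be a representation of~$\s$ of dimension~$n$ over~$\Q_p$, containing a vector~$v$ whose annihilator in~$\s$ is zero. Then $V\cong\bigoplus_iD_i$, where $\s_j$ annihilates~$D_i$ for $j\neq i$, and $\s_i$ acts on~$D_i$ either by $x\cdot y=xy$ or by $x\cdot y=-yx$.
\end{pro}

The proof requires the standard list of small representations of special linear Lie algebras.

\begin{lem}\label{L:Small}
Let $W$ be an $\Omega$-vector space of dimension $\ell\geqslant7$. An irreducible $\fsl(W)$-module of dimension less than $\binom{\ell}{3}$ is trivial, or adjoint, or is one of $W$, $\bigwedge^2W$, $\operatorname{Sym}^2W$, and their duals.
\end{lem}

\begin{proof}
Let $\omega_1,\dots,\omega_{\ell-1}$ be the fundamental weights. By Weyl's formula, the dimension of an irreducible module increases with each coefficient of its highest weight. Up to duality, the highest weight of a module outside our list is coefficientwise at least one of the weights below.
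\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c||c|c}
\text{weight}&\text{dimension}&\text{weight}&\text{dimension}\\ \hline
\omega_j,\ 3\leqslant j\leqslant\ell-3&\binom{\ell}{j}&\omega_1+\omega_{\ell-2}&\ell(\ell+1)(\ell-2)/2\\
3\omega_1&\binom{\ell+2}{3}&2\omega_1+\omega_{\ell-1}&\ell(\ell-1)(\ell+2)/2\\
\omega_1+\omega_2&\ell(\ell^2-1)/3&\omega_2+\omega_{\ell-2}&\ell^2(\ell+1)(\ell-3)/4\\
2\omega_2&\ell^2(\ell^2-1)/12&&
\end{array}
\]
All these dimensions are at least $\binom{\ell}{3}$.
\end{proof}

Consider the $r$ pairs $\alpha=(i,\sigma)$, where $\sigma\colon F_i\to\Omega$ is a $\Q_p$-embedding, and write $i=i(\alpha)$. There are $\ell$-dimensional spaces~$W_\alpha$ with
\[
D\otimes_{\Q_p}\Omega=\prod_\alpha\End(W_\alpha),\qquad \s\otimes_{\Q_p}\Omega=\bigoplus_\alpha\fsl(W_\alpha).
\]
For a finite-dimensional representation~$V$ of~$\s$ over~$\Q_p$, the module $V\otimes\Omega$ is a direct sum of irreducible constituents $\bigotimes_\alpha L_\alpha$, where $L_\alpha$ is an irreducible $\fsl(W_\alpha)$-module. Being defined over~$\Q_p$ restricts their multiplicities in two ways.
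\begin{enumerate}
\item[(R1)] The multiplicities are invariant under $\Gal(\Omega/\Q_p)$. An element~$\gamma$ of this group takes $W_{(i,\sigma)}$ to $W_{(i,\gamma\sigma)}$, and respects duals and tensor products.
\item[(R2)] Let the center of $\SL(W_\alpha)$ act on~$L_\alpha$ by $z\mapsto z^{j_\alpha}$. If $\sum_\alpha j_\alpha\, i(\alpha)$ is not divisible by~$\ell$, then the multiplicity of $\bigotimes_\alpha L_\alpha$ is divisible by~$\ell$.
\end{enumerate}
The first property is clear. For the second one, put $D_\alpha=D_i\otimes_{F_i,\sigma}E$. Then $V\otimes E$ is a representation of the simply connected $E$-group $\prod_\alpha\SL_1(D_\alpha)$, which is of inner type. By Tits's theorem (\cite{Tits}; see also \cite[\S27]{KMRT}), the multiplicity of $\bigotimes_\alpha L_\alpha$ in any $E$-representation of this group is divisible by the index of $\bigotimes_\alpha D_\alpha^{\otimes j_\alpha}$. By~\eqref{E:Inv}, this algebra has invariant $\sum_\alpha j_\alpha\, i(\alpha)/\ell$, and (R2) follows.

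\begin{proof}[Proof of Proposition~\ref{PR:Rep}]
Inequality~\eqref{E:Ell} gives $\dim V=r\ell^2<\binom{\ell}{3}$. Write $W_\alpha^{+1}=W_\alpha$ and $W_\alpha^{-1}=W_\alpha^*$. By Lemma~\ref{L:Small}, and since $\ell\binom{\ell}{2}>\binom{\ell}{3}$, a non-trivial constituent of $V\otimes\Omega$ is one of
\[
W_\alpha^{\varepsilon},\qquad \fsl(W_\alpha),\qquad {\textstyle\bigwedge^2}W_\alpha^{\varepsilon},\qquad \operatorname{Sym}^2W_\alpha^{\varepsilon},\qquad W_\alpha^{\varepsilon}\otimes W_\beta^{\varepsilon'}\quad(\alpha\neq\beta),
\]
with $\varepsilon,\varepsilon'=\pm1$. A constituent of one of the last three kinds has dimension at least $\binom{\ell}{2}$, so its multiplicity is less than~$\ell$. Property~(R2) now rules out the exterior and symmetric squares. For the tensor products, it gives $\varepsilon\, i(\alpha)+\varepsilon' i(\beta)\equiv0\pmod\ell$. As $2k<\ell$, this means $i(\alpha)=i(\beta)$ and $\varepsilon'=-\varepsilon$.

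Thus every non-trivial constituent involves a single index~$i$. Putting $V_i=\s_iV$, one obtains
\[
V=V^{\s}\oplus V_1\oplus\dots\oplus V_k,\qquad \s_jV_i=0\ \text{ for }j\neq i,
\]
where $V^\s$ is the subspace annihilated by~$\s$. The component~$v_i$ of~$v$ in~$V_i$ has zero annihilator in~$\s_i$, and hence also in $\s_i\otimes\Omega$. In particular $V_i\neq0$.

Abbreviate $W_{(i,\sigma)}$ to~$W_\sigma$. The Galois group permutes the embeddings of~$F_i$ transitively, and any two of them differ by an automorphism of~$F_i$. So, by (R1) and~(R2), $V_i\otimes\Omega$ contains one of the following modules:
\begin{enumerate}
\item[(a)] $\bigoplus_\sigma(W_\sigma^{\varepsilon})^{\oplus\ell}$, for some $\varepsilon=\pm1$;
\item[(b)] $\bigoplus_\sigma\fsl(W_\sigma)$;
\item[(c)] $\bigoplus_\sigma\Hom(W_\sigma,W_{\sigma\tau})$, for some $\tau\neq1$ in $\Gal(F_i/\Q_p)$.
\end{enumerate}
Each has dimension at least $e_i(\ell^2-1)$. Choosing one of them for every~$i$, we get a submodule of $V\otimes\Omega$ of codimension at most $r<\ell$. This leaves no room for another non-trivial constituent. Hence $V_i\otimes\Omega$ is equal to the chosen module.

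Case~(b) is impossible, since every vector of the adjoint representation has a non-zero annihilator. Suppose that we are in case~(c), and let $t$ be the order of~$\tau$. For a vector $\varphi=(\varphi_\sigma)$, put
\[
\psi_\sigma=\varphi_{\sigma\tau^{t-1}}\cdots\varphi_{\sigma\tau}\varphi_\sigma\in\End(W_\sigma),\qquad x_\sigma=\psi_\sigma-\tfrac1\ell\tr(\psi_\sigma)\,\mathrm{Id}.
\]
Then $\psi_{\sigma\tau}\varphi_\sigma=\varphi_\sigma\psi_\sigma$ and $\tr\psi_{\sigma\tau}=\tr\psi_\sigma$. Hence $x_{\sigma\tau}\varphi_\sigma=\varphi_\sigma x_\sigma$, that is, the element $x=(x_\sigma)$ of $\s_i\otimes\Omega$ annihilates~$\varphi$. The condition $x\neq0$ defines a non-empty Zariski open set of vectors~$\varphi$. The vectors with zero annihilator also form a Zariski open set, which contains~$v_i$. These two sets must meet, a contradiction.

So case~(a) holds for every~$i$. Then $\sum_i\dim V_i=r\ell^2$, and $V^\s=0$. The two modules in~(a) are obtained by extension of scalars from the two actions of~$\s_i$ on~$D_i$ in the statement. By the Noether--Deuring theorem, $V_i$ is isomorphic to one of these over~$\Q_p$.
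\end{proof}

Up to this point only the Lie algebra has been used, and it does not detect finite direct factors. They enter through the requirement that the orbit be a whole lattice.

\begin{thm}\label{T:Torsion}
Let $H$ be a finite $p$-group. Suppose that $G=S\times Y_0\times H$ has a continuous transitive affine action on $\Lambda=\Z_p^n$ for which $d\pi$ is bijective. Then $A$ is a quotient of~$H$.
\end{thm}

\begin{proof}
We begin by making the action linear. Put $V=\Q_p^n$. By Whitehead's lemma, there is a vector $v\in V$ with $d\pi(x)=d\lambda(x)v$ for all $x\in\s$. Its annihilator in~$\s$ is zero, so Proposition~\ref{PR:Rep} applies. In particular $V^\s=0$, and $-v$ is the only point at which all the vector fields $w\mapsto d\lambda(x)w+d\pi(x)$, $x\in\s$, vanish. The adjoint action of~$G$ preserves~$\s$, so $G$ fixes this point. In other words, $\pi(g)=\lambda_g(v)-v$, and transitivity becomes
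\begin{equation}\label{E:Orbit}
\{\lambda_g(v):g\in G\}=v+\Lambda.
\end{equation}
Note that $\Lambda$ is $\lambda$-invariant.

If $\s_i$ acts on~$D_i$ by $x\cdot y=-yx$, we replace $D_i$ by its opposite algebra, and identify the corresponding norm one groups by $s\mapsto s^{-1}$. This does not affect Lemma~\ref{L:Gamma} or the group~$Y$, and~\eqref{E:Inv} will not be used again. So we may assume that $V=D$, with $\s$ acting by left multiplication. All components of~$v$ are non-zero, that is, $v\in D^\times$. Composing our identification $V=D$ with right multiplication by~$v^{-1}$, we may also assume that $v=1$.

Let $s(g)$ denote the $S$-component of $g\in G$. The adjoint action of~$g$ on~$\s$ is conjugation by $s(g)$. Hence the map $y\mapsto s(g)^{-1}\lambda_g(y)$ commutes with left multiplication by~$\s$. Now $\s$ generates the $\Q_p$-algebra~$D$, as one checks after extending scalars to~$\Omega$. So this map is a right multiplication, and
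\[
\lambda_g(y)=s(g)\,y\,\eta(g)^{-1}
\]
for a continuous homomorphism $\eta\colon G\to D^\times$. By Lemma~\ref{L:Gamma}(1), its image lies in~$\Gamma$. The differential of~$\eta$ vanishes on~$\s$, so $\eta(S)$ is finite. By Lemma~\ref{L:Gamma}(2), the restriction~$\theta$ of~$\eta$ to~$S$ takes its values in the central subgroup~$Y$.

We next identify the lattice. Relation~\eqref{E:Orbit} gives $1+\Lambda\subseteq\Gamma$, that is, $\Lambda\subseteq P$. For $s\in S$, the map~$\lambda_s$ is left multiplication by $s'=s\theta(s)^{-1}$. Therefore
\[
s'-1\in\Lambda,\qquad (s'-1)\Lambda\subseteq\Lambda,
\]
and $\Lambda$ contains the subring~$R$ generated by the elements $s'-1$. By Lemma~\ref{L:Gamma}(3), these elements represent all the classes in $P/P^2$. Lemma~\ref{L:Gamma}(4) then yields $\Lambda=P$. So the map $g\mapsto s(g)\eta(g)^{-1}$ sends $G$ onto~$\Gamma$.

Put $T=Y_0\times H$. Using $\Gamma=S\times Y$, write the restriction of~$\eta$ to~$T$ as a product of homomorphisms $\eta_1\colon T\to S$ and $\eta_2\colon T\to Y$. The surjection just obtained takes the form
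\[
S\times T\to S\times Y,\qquad (s,t)\mapsto\bigl(s\eta_1(t)^{-1},\ \theta(s)^{-1}\eta_2(t)^{-1}\bigr).
\]
Looking at the preimage of $1\times Y$, one sees that the continuous homomorphism
\[
\chi\colon T\to Y,\qquad \chi(t)=\theta(\eta_1(t))\,\eta_2(t),
\]
is onto. Its composition with $Y\to Y/A\cong\Z_p^r$ kills the finite group~$H$. It thus restricts to a surjection from $Y_0\cong\Z_p^r$ to~$\Z_p^r$, which is necessarily injective. Hence $\chi^{-1}(A)=H$, and $\chi$ maps $H$ onto~$A$.
\end{proof}

\section{Direct factors of IYB groups}\label{S:Factors}

We return to finite groups. The results of the last three sections combine into our main theorem.

\begin{thm}\label{T:Main}
Let $p$ be a prime, $A\neq1$ a finite abelian $p$-group, and $N$ a positive integer. There exists a finite $p$-group~$K$ with the following properties.
\begin{enumerate}
\item The group $K\times A$ is the adjoint group of a finite nilpotent ring, and is therefore IYB.
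\item If $H$ is a group of order at most~$N$ and $K\times H$ is IYB, then $A$ is a quotient of a Sylow $p$-subgroup of~$H$.
\end{enumerate}
In particular, $K$ is not IYB. One can take for~$K$ the group~$K_m$ from Definition~\ref{D:K}, for any sufficiently large~$m$.
\end{thm}

\begin{proof}
The first property holds for all $m\geqslant m_0$, by Proposition~\ref{PR:Ring}. Since Sylow subgroups of IYB groups are IYB, it suffices to establish the second one for $p$-groups~$H$.

Take a finite $p$-group~$H$ which does not map onto~$A$. The pro-$p$ group $G=S\times Y_0\times H$ has the open normal uniform subgroup $U=\Gamma_{m_0}$, of dimension~$n$. By~\eqref{E:Powers},
\[
G/U^{p^j}\cong K_{m_0+j}\times H.
\]
If infinitely many of these groups were IYB, then Theorem~\ref{T:Limit} would give an action which is excluded by Theorem~\ref{T:Torsion}. Hence $K_m\times H$ is not IYB for all large~$m$. Up to isomorphism, there are only finitely many groups~$H$ of order at most~$N$, so any sufficiently large~$m$ works for all of them. The case $H=1$ shows that $K$ is not IYB.
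\end{proof}

Below, $K(A)$ denotes a group given by the theorem for $N=|A|$. For a group~$H$ of order at most~$|A|$, the product $K(A)\times H$ is then IYB if and only if $H\cong A$.

\begin{cor}\label{C:Cancel}
Let $p$ be a prime.
\begin{enumerate}
\item For every $k\geqslant1$ there is a finite $p$-group~$K$ such that $K\times C_p^{\,j}$ is IYB if and only if $j\geqslant k$.
\item There are two finite $p$-groups, neither of them IYB, whose direct product is the adjoint group of a nilpotent ring.
\end{enumerate}
\end{cor}

\begin{proof}
For the first point, take $K=K(C_p^{\,k})$, and recall that the product of an IYB group with a finite abelian group is IYB. For the second one, take $K(C_p\times C_p)\times C_{p^2}$ and $K(C_{p^2})\times C_p\times C_p$. Neither is IYB. After the abelian factors are exchanged, their product becomes a product of two adjoint groups.
\end{proof}

The case $k=1$ of the first point is the answer to Gong's question.

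\begin{cor}
For every finite abelian group $A\neq1$ there is a finite nilpotent group~$K$ such that $K\times A$ is IYB, while $K\times H$ is not IYB for any group~$H$ of order less than~$|A|$.
\end{cor}

\begin{proof}
Let $K$ be the product of the groups $K(A_p)$, where $A_p$ runs over the non-trivial Sylow subgroups of~$A$. Then $K\times A$ is IYB. If $|H|<|A|$, then for some prime~$p$ a Sylow $p$-subgroup~$H_p$ of~$H$ is smaller than~$A_p$. The Sylow subgroup $K(A_p)\times H_p$ of $K\times H$ is then not IYB.
\end{proof}

Our last application concerns Problem~21.7 of~\cite{Kourovka}. The fixed point argument is the one used by Gong~\cite{Gong}, and is based on an observation of Eisele \cite[Proposition~2.3]{Eisele}.

\begin{cor}\label{C:Sylow}
For any two distinct primes $p$ and~$q$, there is a solvable group of order $p^aq$, for some~$a$, which is not IYB although all its Sylow subgroups are.
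\end{cor}

\begin{proof}
Let $A$ be a non-trivial simple $\F_p[C_q]$-module. Put $K=K(A)$ and $G=K\times(A\rtimes C_q)$. The Sylow subgroups $K\times A$ and~$C_q$ are IYB. Suppose that $G$ acts simply transitively and affinely on $M=M_p\oplus M_q$, where $M_p$ and~$M_q$ are the primary components. Then $\pi^{-1}(M_p)$ is the normal Sylow subgroup $K\times A$, and $Q=\pi^{-1}(M_q)$ is a Sylow $q$-subgroup. The $M_p$-component~$\pi_p$ of~$\pi$ satisfies~\eqref{E:Cocycle}, vanishes on~$Q$, and is bijective on $K\times A$. Hence
\[
\pi_p(yxy^{-1})=\lambda_y(\pi_p(x)),\qquad x\in K\times A,\ y\in Q.
\]
So $\pi_p$ maps the centralizer of~$Q$ in $K\times A$ bijectively onto the subgroup of $Q$-fixed elements of~$M_p$. This centralizer is~$K$, and $\lambda(K)$ preserves that subgroup. Thus $K$ is IYB, a contradiction.
\end{proof}

\begin{example}
The proof produces a $2$-group~$K$ for which the product with the alternating group of degree~$4$ is a counterexample. For every odd prime~$p$, it also produces a counterexample $K\times(C_p\rtimes C_2)$, whose nilpotent residual has order~$p$.
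\end{example}

\begin{rem}
In Theorem~\ref{T:Main}, the condition on~$H$ is only shown to be necessary. For an abelian group~$H$, it is sufficient that $A$ be a direct factor of~$H$. The intermediate cases, such as $A=C_p$ and $H=C_{p^2}$, are not decided here.
\end{rem}

\end{document}
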